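\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Int}{int}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{koro}[theorem]{Corollary}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Spherical Affine Quermassintegrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize\noindent{\bf Abstract.}
Petty's projection inequality and the isoperimetric inequalities for all affine quermassintegrals are extended to convex bodies in the unit sphere. Both the bodies and their projections are measured by spherical volume, the optimal Euclidean exponent $-n$ is retained, and caps are shown to be the only extremizers, with an explicit stability estimate. For projections to great circles, a version without a base point is obtained, which extends the inequality of Gao, Hug, and Schneider to functionals with an affine invariant flat limit. The same tools yield polar centroid inequalities at fixed spherical volume for bodies without symmetry.
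\end{quote}

\section{Introduction}

By Kubota's formula, the quermassintegrals of a convex body in $\R^n$ are the mean volumes of its $k$-dimensional projections, and among bodies of given volume they are smallest for balls. Lutwak replaced the arithmetic mean by the mean of order $-n$ and conjectured in \cite{Lutwak} that the resulting \emph{affine quermassintegrals} are minimized by ellipsoids. For $k=1$ this follows from the Blaschke--Santal\'o inequality. For $k=n-1$ it is Petty's projection inequality \cite{Petty71}, the geometric core of the affine Sobolev inequality of Zhang \cite{Zhang}. The remaining cases were settled by Milman and Yehudayoff \cite{MY}.

Besau, Hack, Pivovarov, and Schuster \cite{BHPS} took up the question of which affine isoperimetric inequalities survive in curved spaces. The first result in this direction was the spherical Blaschke--Santal\'o inequality of Gao, Hug, and Schneider \cite{GHS}, for which randomized and stable versions are now available \cite{HP,HR}. Busemann's intersection inequality was studied in \cite{DKY}, floating areas in \cite{BW}, and a polar centroid inequality was proved in \cite{BHPS}. Lin and Wu \cite{LW} obtained a projection inequality for a spherical projection body which they define by means of the gnomonic projection. On the non-affine side, the Alexandrov--Fenchel inequalities in the sphere were recently established by Luo, Wei, and Zhou \cite{LWZ}.

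Inequalities whose flat limit is affine invariant are delicate. All ellipsoids are extremal in the limit, so a curvature correction of the wrong sign produces counterexamples among arbitrarily small bodies. The usual passage to the gnomonic image is of little help when lower bounds for spherical volumes are needed, since it enlarges these volumes. The inequality of Gao, Hug, and Schneider does not face the first difficulty, because for small bodies it turns into Urysohn's inequality.

In this article we show that the whole family of Lutwak's inequalities holds on the sphere. In order to state this precisely, let $\Sp^n\subseteq\R^{n+1}$, $n\geq2$, be the unit sphere with Lebesgue measure $\sigma$. A closed set $K\neq\Sp^n$ with nonempty interior is a \emph{convex body} if the cone $\rad K=\{tv:t\geq0,\ v\in K\}$ is convex. A \emph{$k$-sphere} is a set $S=\Sp^n\cap E$, where $E$ is a linear subspace of dimension $k+1$. We write $\sigma_k$ for its Lebesgue measure and
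\[K|S=S\cap\big((\rad K)|E\big)\]
for the spherical projection of $K$ to $S$ (cf.\ \cite{BS}), where $\cdot\,|E$ is orthogonal projection. Integrals over subspaces and over $k$-spheres refer to invariant probability measures.

\begin{defi}
For a convex body $K\subseteq\Sp^n$, a point $e\in K$, and $1\leq k\leq n-1$, the $k$-th spherical affine quermassintegral of $K$ at $e$ is
\[\Phi_k(K,e)=\left(\int_{S\ni e}\sigma_k(K|S)^{-n}\,dS\right)^{-1/n},\]
where $S$ ranges over the $k$-spheres through $e$.
\end{defi}

Our main result is the following. Its case $k=n-1$ is a \emph{spherical Petty projection inequality}.

\begin{satz}\label{thm1}
Let $K\subseteq\Sp^n$ be a convex body, let $e\in K$, and let $C$ be the cap centered at $e$ with $\sigma(C)=\sigma(K)$. Then, for $1\leq k\leq n-1$,
\[\Phi_k(K,e)\geq\Phi_k(C,e),\]
with equality if and only if $K=C$.
\end{satz}

There is no assumption on the size or the symmetry of $K$, and $e$ is an arbitrary point of $K$. We prove the inequality with an explicit remainder of order $\sigma(K\triangle C)^2$. For small bodies it becomes the inequality of Milman and Yehudayoff. The exponent $-n$ cannot be lowered, and the corresponding statement in hyperbolic space is false (see Section 5).

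The proof does not use the gnomonic projection. Instead, for each $k$ we use the radial map to $\R^n$ that preserves volume on every $k$-sphere through $e$. This map does not send geodesics to lines. However, on bodies containing $e$ it preserves convexity and does not enlarge $k$-dimensional projections, and among bodies of given volume the cap has the smallest image.

For $k=1$ we can also average over \emph{all} great circles. Call
\[w(K,S)=\min\{\pi,\sigma_1(K|S)\}\]
the \emph{width} of $K$ along the great circle $S$. We say that a convex $C^1$ function $\varphi:(0,\pi]\to\R$ is \emph{admissible} if $\varphi'<0$ and $|\varphi'(w)|\sin^{n+1}(w/2)$ is nondecreasing, and we put
\[W_\varphi(K)=\int\varphi(w(K,S))\,dS.\]

\begin{satz}\label{thm2}
If $K\subseteq\Sp^n$ is a convex body, $C$ is a cap with $\sigma(C)=\sigma(K)$, and $\varphi$ is admissible, then
\[W_\varphi(K)\leq W_\varphi(C),\]
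with equality if and only if $K$ is a cap.
\end{satz}

Let $K^*=\{u\in\Sp^n:u\cdot v\leq0\text{ for all }v\in K\}$. For $\varphi(w)=\pi-w$, Theorem \ref{thm2} is the inequality $\sigma(K^*)\leq\sigma(C^*)$ of \cite{GHS}. At the other end of the admissible range lies
\[\varphi_n(w)=\int_w^\pi\sin^{-(n+1)}(t/2)\,dt,\]
which grows like $w^{-n}$ near zero. For this function the flat limit is Lutwak's affine inequality with $k=1$, which for symmetric bodies is the Blaschke--Santal\'o inequality.

Our last result concerns spherical centroid bodies. These were introduced in \cite{BHPS} for centrally-symmetric bodies. The authors suggested basing a general definition on the spherical centroid $c_s(K)$, the unit vector in direction $\int_Kv\,d\sigma(v)$, and asked whether a proper body lies in the open hemisphere about this point. Lemma \ref{centroid} shows that it does. For an arbitrary convex body $K$, we therefore put $e=c_s(K)$ and define $\Gamma_sK$ through the support function of its gnomonic image,
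\begin{equation}\label{defgamma}
h(g_e(\Gamma_sK),u)=\frac{\int_K|u\cdot v|\,d\sigma(v)}{\int_Ke\cdot v\,d\sigma(v)},\qquad u\in e^\perp.
\end{equation}
On centrally-symmetric bodies this is the operator of \cite[Section 3]{BHPS}.

\begin{satz}\label{thm3}
If $K\subseteq\Sp^n$ is a convex body, $C$ is a cap with $\sigma(C)=\sigma(K)$, and $\varphi$ is admissible, then $W_\varphi(\Gamma_sK)\leq W_\varphi(\Gamma_sC)$. In particular,
\[\sigma(\Gamma_s^*K)\leq\sigma(\Gamma_s^*C).\]
Equality holds in either inequality if and only if $K$ is a cap.
\end{satz}

In \cite{BHPS} the second inequality is proved for symmetric bodies and with a smaller comparison cap. The version with the cap of equal volume is posed there as a question.

We point out the limits of these results. Each is deduced from the corresponding Euclidean inequality. Since Theorem \ref{thm1} involves only the $k$-spheres through a point, it complements the inequalities of \cite{LWZ} and is not claimed to imply them. The non-polar and the randomized centroid inequalities proposed in \cite{BHPS} are not treated here.

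\section{Background material}

In this section we fix notation, state the three Euclidean inequalities on which we rely, and discuss two centers of a spherical convex body. General references are \cite{Gardner,Schneider}.

A convex body $K\subseteq\Sp^n$ lies in a closed hemisphere. It is \emph{proper} if it lies in an open one. For $e\in\Sp^n$, let $\R^n_e=e^\perp$, $\Sp_e=\Sp^n\cap e^\perp$, and $\Sp_e^+=\{v\in\Sp^n:e\cdot v\geq0\}$. The $k$-spheres through $e$ are the sets $S_F=\Sp^n\cap(F\oplus\R e)$, where $F$ is a $k$-dimensional subspace of $\R^n_e$. We write $\kappa_k$ for the volume of the Euclidean unit $k$-ball and put
\[V_k(r)=k\int_0^r\sin^{k-1}t\,dt,\qquad 0\leq r\leq\pi,\]
so that a $k$-dimensional cap of radius $r$ has volume $\kappa_kV_k(r)$.

In polar coordinates $v=(\cos r)e+(\sin r)u$, $u\in\Sp_e$, we have $d\sigma=n\kappa_n\sin^{n-1}r\,dr\,du$, where $du$ is the uniform \emph{probability} measure. If $e\in K$, then for each $u$ the values $r\in[0,\pi)$ with $v\in K$ form an interval starting at $0$. We denote its length by $\varrho_K(u)$. If $C$ is the cap of radius $R$ about $e$, then
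\begin{equation}\label{polar}
\sigma(K)=\kappa_n\int_{\Sp_e}V_n(\varrho_K)\,du,\qquad
\sigma(K\triangle C)=\kappa_n\int_{\Sp_e}|V_n(\varrho_K)-V_n(R)|\,du.
\end{equation}

The gnomonic projection $g_e(v)=v/(e\cdot v)-e$ maps convex subsets of $\Int\Sp_e^+$ to convex subsets of $\R^n_e$. For $x=g_e(v)$, we have $\|x\|=\tan r$ and
\begin{equation}\label{jac}
d\sigma(v)=(e\cdot v)^{n+1}\,dx=(1+\|x\|^2)^{-\frac{n+1}{2}}\,dx.
\end{equation}

\begin{theorem}\label{euclid}
Let $L\subseteq\R^n$ be a convex body.
\begin{enumerate}
\item[(a)] \textup{(Milman and Yehudayoff \cite{MY})} For $1\leq k\leq n-1$,
\[\left(\int\left(\frac{\vol_k(L|F)}{\kappa_k}\right)^{-n}dF\right)^{-1/k}\geq\frac{\vol_n(L)}{\kappa_n},\]
where $F$ ranges over the $k$-dimensional subspaces of $\R^n$.
\item[(b)] \textup{(Blaschke and Santal\'o, see \cite[Chapter 10]{Schneider})} If the centroid of $L$ is the origin, then its polar body satisfies $\vol_n(L)\vol_n(L^\circ)\leq\kappa_n^2$.
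\item[(c)] \textup{(Busemann and Petty \cite{Petty61}, see also \cite{LYZ})} Let $0\in\Int L$ and define $\Gamma L$ by $h(\Gamma L,u)=\vol_n(L)^{-1}\int_L|u\cdot y|\,dy$. Then $\vol_n(\Gamma L)\geq c_n\vol_n(L)$, where $c_n$ is such that equality holds for centered balls.
\end{enumerate}
\end{theorem}

\begin{lem}\label{centroid}
For every convex body $K\subseteq\Sp^n$, the centroid $e=c_s(K)$ exists, $e\in\Int K$, and $K\subseteq\Sp_e^+$. If $K$ is proper, then $K\subseteq\Int\Sp_e^+$.
\end{lem}

\begin{proof}
Let $b=\int_Kv\,d\sigma(v)$. The set $K^*$ is nonempty and $u\cdot b<0$ for all $u\in K^*$. Hence $b$ is a nonzero interior point of $\rad K$. For $x\in K$, polar coordinates about $x$ give
\[x\cdot b=n\kappa_n\int_{\Sp_x}\int_0^{\varrho(u)}\cos r\,\sin^{n-1}r\,dr\,du=\kappa_n\int_{\Sp_x}\sin^n\varrho(u)\,du\geq0,\]
where $\varrho$ is the radial function of $K$ at $x$. It is positive on a set of positive measure. If $K$ is proper, then also $\varrho<\pi$, and so $x\cdot b>0$.
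\end{proof}

The second center and the accompanying volume bound are due to Gao, Hug, and Schneider \cite{GHS}. We include the short argument.

\begin{lem}\label{ghs}
If $K\subseteq\Sp^n$ is a proper convex body, then there is $e\in\Int K$ such that $K\subseteq\Int\Sp_e^+$ and $g_e(K)$ has its centroid at the origin. If $C$ is the cap about $e$ with $\sigma(C)=\sigma(K)$, then $\vol_n(g_e(K))\geq\vol_n(g_e(C))$, with equality only for $K=C$.
\end{lem}

\begin{proof}
On the nonempty open set $U=\{e:K\subseteq\Int\Sp_e^+\}$ consider
\[G(e)=\vol_n(g_e(K))=\int_K(e\cdot v)^{-(n+1)}\,d\sigma(v).\]
If $e_0$ is a boundary point of $U$, then $g_{e_0}(\Int K)$ is open, convex, and unbounded, so it has infinite volume. By Fatou's lemma, $G$ tends to infinity at the boundary of $U$. Thus it has a minimizer $e$. The spherical gradient of $G$ at $e$ equals $-(n+1)\int_{g_e(K)}x\,dx$, which proves the first claim.

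As a function of $V_n(r)$, $\tan^nr$ has derivative $\cos^{-(n+1)}r$ and is therefore strictly convex. Since $G(e)=\kappa_n\int\tan^n\varrho_K\,du$, the second claim follows from \eqref{polar} and Jensen's inequality.
\end{proof}

\section{Lambert projections}

Throughout this section, we fix $e\in\Sp^n$ and an integer $k\geq1$, and we write $T_k=V_k^{1/k}$.

\begin{defi}
The Lambert projection of order $k$ is the map
\[\lambda_k:\Sp^n\setminus\{-e\}\to\R^n_e,\qquad\lambda_k\big((\cos r)e+(\sin r)u\big)=T_k(r)u.\]
For a convex body $K$ containing $e$, we denote by $L_k(K)$ the closure of $\lambda_k(K\setminus\{-e\})$.
\end{defi}

The map $\lambda_k$ is a homeomorphism onto the open ball of radius $T_k(\pi)$. For $k=n=2$ it is Lambert's azimuthal equal-area projection. For $k\leq n$, polar coordinates show that it carries $\sigma_k$ on each $k$-sphere $S_F$ to Lebesgue measure on a ball in $F$.

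If $K\subseteq\Int\Sp_e^+$, then $L_k(K)$ is the body of order $k$ that Ball's construction \cite{Ball} associates with the density $(1+\|x\|^2)^{-(k+1)/2}$ on $g_e(K)$. Bobkov \cite{Bobkov} studied the convexity of such bodies for convex measures. We give a direct argument, which is valid on the whole sphere and also controls projections. It uses the function $z_k:[0,T_k(\pi))\to\R$ defined by
\[z_k(0)=1,\qquad z_k(T_k(r))=T_k(r)\cot r.\]

\begin{lem}\label{calculus}
Let $0<r<\pi$.
\begin{enumerate}
\item[(a)] The function $z_k$ is continuous, decreasing, and concave.
\item[(b)] The function $q_k(r)=T_k(r)/\sin r$ satisfies $q_k\geq1$ and
\[\frac{q_k'(r)}{q_k(r)}\geq\frac{\sin r}{k+2}.\]
\item[(c)] If $k\geq2$ and $r\leq\pi/2$, then $q_k'(r)/q_k(r)\leq\frac12\sin r$.
\item[(d)] As a function of $V_n(r)$, $T_k(r)^n$ has derivative $q_k(r)^{n-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
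We repeatedly use $T_k'/T_k=\sin^{k-1}r/V_k$. Since $V_n'=n\sin^{n-1}r$, this identity gives (d) at once.

Continuity in (a) follows from $T_k(r)/r\to1$ as $r\to0$. The derivative of $V_k(r)-\sin^kr\cos r$ is $(k+1)\sin^{k+1}r$, and hence
\[z_k'(T_k(r))=\cot r-\frac{V_k(r)}{\sin^{k+1}r}=-(k+1)Q(r),\qquad Q(r)=\frac{\int_0^r\sin^{k+1}t\,dt}{\sin^{k+1}r}.\]
Clearly $Q>0$. Since the cosine is decreasing on $[0,\pi]$, we have $\cos r\int_0^r\sin^{k+1}t\,dt\leq\sin^{k+2}r/(k+2)$. Therefore
\[Q'(r)=1-\frac{(k+1)\cos r}{\sin^{k+2}r}\int_0^r\sin^{k+1}t\,dt\geq\frac1{k+2},\]
which proves (a).

For (b), note first that $\sin^kr=k\int_0^r\sin^{k-1}t\cos t\,dt\leq V_k(r)$, that is, $q_k\geq1$. Next,
\[\frac{q_k'(r)}{q_k(r)}=\frac{D(r)}{V_k(r)\sin r},\qquad D(r)=\sin^kr-V_k(r)\cos r=\int_0^rV_k(t)\sin t\,dt.\]
Now
\[(V_k\sin^2r)'=2V_k\sin r\cos r+k\sin^{k+1}r\leq(k+2)V_k\sin r.\]
Integration gives $V_k\sin^2r\leq(k+2)D$, which is (b).

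In the situation of (c), regard $V_k$ as a function of $s=1-\cos r$. It vanishes at zero and has the nondecreasing derivative $k\sin^{k-2}r$, so it is convex. Consequently,
\[D(r)=\int_0^{1-\cos r}V_k\,ds\leq\tfrac12V_k(r)(1-\cos r)\leq\tfrac12V_k(r)\sin^2r.\qedhere\]
\end{proof}

The next proposition is the key to Theorem \ref{thm1}.

\begin{prop}\label{shadows}
If $K\subseteq\Sp^n$ is a convex body and $e\in K$, then $L_k(K)$ is a convex body in $\R^n_e$. If $k\leq n-1$, then for every $k$-dimensional subspace $F\subseteq\R^n_e$,
\[\vol_k(L_k(K)|F)\leq\sigma_k(K|S_F).\]
\end{prop}

\begin{proof}
Put $Z(y)=z_k(\|y\|)$ for $\|y\|<T_k(\pi)$. By Lemma \ref{calculus} (a), $Z$ is concave. If $y=\lambda_k(v)$, then $y+Z(y)e=q_k(r)v$, where $q_k(0)=1$. Hence, for every nonempty $A\subseteq\Sp^n$,
\begin{equation}\label{graph}
\lambda_k(A\setminus\{-e\})=\{y:y+Z(y)e\in\rad A\}.
\end{equation}
Let $L=\lambda_k(K\setminus\{-e\})$. The convex cone $\rad K$ contains $e$, so it is closed under adding nonnegative multiples of $e$. If $y_0,y_1\in L$ and $y=(1-t)y_0+ty_1$ with $0\leq t\leq1$, then
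\[y+\big((1-t)Z(y_0)+tZ(y_1)\big)e\in\rad K.\]
By the concavity of $Z$, also $y+Z(y)e\in\rad K$. Thus $L$ is convex. It is bounded and has interior points, so its closure is a convex body.

Now let $y\in L$ and $E=F\oplus\R e$. Projecting $y+Z(y)e$ to $E$ gives
\[y|F+Z(y)e\in(\rad K)|E=\rad(K|S_F).\]
This set is again a convex cone containing $e$, and $Z(y|F)\geq Z(y)$ because $z_k$ is decreasing. So it contains $y|F+Z(y|F)e$, and \eqref{graph} yields
\[L|F\subseteq\lambda_k\big((K|S_F)\setminus\{-e\}\big).\]
The set on the right has $k$-dimensional volume $\sigma_k(K|S_F)$. Finally, $L_k(K)|F$ is the closure of the convex set $L|F$ and has the same volume.
\end{proof}

It remains to estimate the volume of $L_k(K)$. We apply Jensen's inequality to the radial function, as in \cite{GHS,DKY}. Keeping the quadratic term is the device used for the gnomonic projection by Hug and Reichenbacher \cite{HR}.

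\begin{prop}\label{volume}
Let $1\leq k\leq n-1$, let $K\subseteq\Sp^n$ be a convex body with $e\in K$, and let $C$ be the cap about $e$ with $\sigma(C)=\sigma(K)$. If $R$ is the radius of $C$, then
\[\frac{\vol_n(L_k(K))}{\kappa_n}\geq T_k(R)^n+\frac{n-k}{2n(k+2)}\left(\frac{\sigma(K\triangle C)}{\kappa_n}\right)^2.\]
\end{prop}

\begin{proof}
Define a continuous function $\Lambda$ on $[0,V_n(\pi)]$ by $\Lambda(V_n(r))=T_k(r)^n$. By Lemma \ref{calculus} (d) and (b), for $0<r<\pi$,
\[\Lambda''(V_n(r))=\frac{(n-k)\,q_k(r)^{n-k}}{n\sin^{n-1}r}\,\frac{q_k'(r)}{q_k(r)}\geq\frac{n-k}{n(k+2)}.\]
With $\Delta(u)=V_n(\varrho_K(u))-V_n(R)$, Taylor's formula gives
\[T_k(\varrho_K(u))^n\geq T_k(R)^n+\Lambda'(V_n(R))\Delta(u)+\frac{n-k}{2n(k+2)}\Delta(u)^2.\]
The integral of the left side over $\Sp_e$ is $\vol_n(L_k(K))/\kappa_n$. By \eqref{polar}, we have $\int\Delta\,du=0$ and $\int\Delta^2\,du\geq(\sigma(K\triangle C)/\kappa_n)^2$.
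\end{proof}

\section{Further auxiliary results}

This section prepares the proofs of Theorems \ref{thm2} and \ref{thm3}. We first bound $W_\varphi$ by an integral over a Euclidean polar body.

If $S=\Sp^n\cap E$ is a great circle, then the unit vectors in the polar of the planar cone $(\rad K)|E$ form the set $K^*\cap S$. Therefore
\begin{equation}\label{width}
w(K,S)=\pi-\sigma_1(K^*\cap S).
\end{equation}
By the uniqueness of the invariant measure on incident pairs $(x,S)$, every nonnegative measurable function $H$ satisfies
\begin{equation}\label{flags}
\int\!\int_SH(x,S)\,d\sigma_1(x)\,dS=\frac{2\pi}{\sigma(\Sp^n)}\int_{\Sp^n}\int_{S\ni x}H(x,S)\,dS\,d\sigma(x).
\end{equation}
In particular, $W_\varphi(K)=2\pi\sigma(K^*)/\sigma(\Sp^n)$ for $\varphi(w)=\pi-w$.

\begin{prop}\label{linear}
For every admissible $\varphi$ there is a positive, nonincreasing function $f$ on $[0,\infty)$ with the following property. If $K\subseteq\Int\Sp_e^+$ is a convex body with $e\in\Int K$, then
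\[W_\varphi(K)\leq\varphi(\pi)+\int_{g_e(K)^\circ}f(\|y\|)\,dy,\]
and equality holds when $K$ is a cap centered at $e$.
\end{prop}

\begin{proof}
We may assume that $\varphi(\pi)=0$. For $|t|<\pi/2$, let $\psi(t)=|\varphi'(\pi-2|t|)|$. Since $\varphi$ is admissible, $\psi$ is positive and nondecreasing in $|t|$, while $\chi(t)=\psi(t)\cos^{n+1}t$ is nonincreasing in $|t|$.

The body $M=-K^*$ lies in $\Int\Sp_e^+$, and $g_e(M)=-g_e(K)^\circ$. For a great circle $S\not\subseteq\Sp_e$, parametrize $S\cap\Int\Sp_e^+$ by the signed distance $t\in(-\pi/2,\pi/2)$ from the point of $S$ nearest to $e$. If $M\cap S$ is nonempty, then it is an interval $[a,b]$ of length $\ell=\pi-w(K,S)$, by \eqref{width}. The monotonicity of $\psi$ gives
\begin{equation}\label{chord}
\varphi(w(K,S))=\int_{-\ell/2}^{\ell/2}\psi(t)\,dt\leq\int_a^b\psi(t)\,dt.
\end{equation}
If $M\cap S$ is empty, then $\varphi(w(K,S))=0$. When $K$ is a cap centered at $e$, so is $M$. In that case $a=-b$, and \eqref{chord} is an equality.

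Let $x$ have distance $r<\pi/2$ from $e$, and let $S$ pass through $x$ with unit tangent vector $\omega$. Denote by $\omega_1$ the component of $\omega$ in the direction of $e$. Then
\[e\cdot\big((\cos s)x+(\sin s)\omega\big)=\cos r\cos s+\omega_1\sin r\sin s\]
is maximal for $\tan s=\omega_1\tan r$. So the parameter of $x$ on $S$ satisfies $|t|=\arctan(|\omega_1|\tan r)$. We integrate \eqref{chord} over $S$ and use \eqref{flags} and \eqref{jac}. This gives the asserted inequality with
\begin{align*}
f(\rho)&=\frac{2\pi}{\sigma(\Sp^n)}(1+\rho^2)^{-\frac{n+1}2}\int_{\Sp^{n-1}}\psi(\arctan(\rho|\omega_1|))\,d\omega\\
&=\frac{2\pi}{\sigma(\Sp^n)}\int_{\Sp^{n-1}}\chi(\arctan(\rho|\omega_1|))\left(\frac{1+\rho^2\omega_1^2}{1+\rho^2}\right)^{\frac{n+1}2}d\omega,
\end{align*}
where $d\omega$ is the uniform probability measure. Both factors in the last integrand are positive and nonincreasing in $\rho$.
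\end{proof}

\begin{koro}\label{compare}
Let $K\subseteq\Int\Sp_e^+$ be a convex body such that $g_e(K)$ has its centroid at the origin, and let $B$ be a proper cap centered at $e$. If
\[\vol_n(g_e(K))\geq\vol_n(g_e(B)),\]
then $W_\varphi(K)\leq W_\varphi(B)$ for every admissible $\varphi$. If the first inequality is strict, then so is the second.
\end{koro}

\begin{proof}
By Theorem \ref{euclid} (b), $\vol_n(g_e(K)^\circ)\leq\vol_n(g_e(B)^\circ)$, and this is strict if the hypothesis is. Among sets of given volume, the integral of $f(\|y\|)$ is largest on the centered ball, and this maximum increases strictly with the volume. Now apply Proposition \ref{linear}.
\end{proof}

For centroid bodies we use the Lambert projection of order $n+1$. For this order the volume comparison of Proposition \ref{volume} is reversed, but the denominator in \eqref{defgamma} makes up for the loss.

\begin{prop}\label{gammavolume}
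Let $K\subseteq\Sp^n$ be a convex body, let $e=c_s(K)$, and let $C$ be the cap about $e$ with $\sigma(C)=\sigma(K)$. Then
\[\vol_n(g_e(\Gamma_sK))\geq\vol_n(g_e(\Gamma_sC)),\]
with equality only for $K=C$.
\end{prop}

\begin{proof}
By Lemma \ref{centroid}, we have $e\in\Int K$ and $\varrho_K\leq\pi/2$. By Proposition \ref{shadows}, $L=L_{n+1}(K)$ is a convex body, and $0\in\Int L$. Put
\[\alpha=\int_{\Sp_e}T_{n+1}(\varrho_K)^n\,du,\qquad\beta=\int_{\Sp_e}\sin^n\varrho_K\,du,\]
and let $\alpha_0,\beta_0$ be the corresponding numbers for $C$. In polar coordinates we find, for all $x\in\R^n_e$,
\[\vol_n(L)=\kappa_n\alpha,\quad\int_Ke\cdot v\,d\sigma(v)=\kappa_n\beta,\quad\int_K|x\cdot v|\,d\sigma(v)=\int_L|x\cdot y|\,dy.\]
Thus $g_e(\Gamma_sK)=(\alpha/\beta)\Gamma L$, and Theorem \ref{euclid} (c) gives
\begin{equation}\label{bp}
\vol_n(g_e(\Gamma_sK))\geq c_n\kappa_n\,\alpha^{n+1}\beta^{-n},
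\end{equation}
with equality for $K=C$.

Let $\theta=n/(n+1)$, and regard $\sin^nr$ and $T_{n+1}(r)^n-\theta\sin^nr$ as functions of $V_n(r)$, for $0\leq r\leq\pi/2$. The first has derivative $\cos r$ and is concave. The second has derivative $q_{n+1}(r)^{-1}-\theta\cos r$. By Lemma \ref{calculus} (b) and (c),
\[\frac d{dr}\big(q_{n+1}(r)^{-1}-\theta\cos r\big)\geq\big(\theta-\tfrac12\big)\sin r>0\]
for $r>0$, so the second function is strictly convex. If $K\neq C$, then \eqref{polar} and Jensen's inequality yield
\[\beta\leq\beta_0,\qquad\alpha>\alpha_0-\theta(\beta_0-\beta).\]
Since $q_{n+1}\geq1$, we also have $\beta_0\leq\alpha_0$. Hence
\[\frac\alpha{\alpha_0}>1-\theta\left(1-\frac\beta{\beta_0}\right)\geq\left(\frac\beta{\beta_0}\right)^\theta,\]
where the last step uses the concavity of $t\mapsto t^\theta$. This means that $\alpha^{n+1}\beta^{-n}>\alpha_0^{n+1}\beta_0^{-n}$, and \eqref{bp} completes the proof.
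\end{proof}

\section{Proofs of the main results}

We first prove Theorem \ref{thm1} in the following quantitative form.

\begin{theorem}\label{stable}
Let $K\subseteq\Sp^n$ be a convex body, let $e\in K$, and let $C$ be the cap centered at $e$ with $\sigma(C)=\sigma(K)$. Then, for $1\leq k\leq n-1$,
\[\left(\frac{\Phi_k(K,e)}{\kappa_k}\right)^{\frac nk}\geq\left(\frac{\Phi_k(C,e)}{\kappa_k}\right)^{\frac nk}+\frac{n-k}{2n(k+2)}\left(\frac{\sigma(K\triangle C)}{\kappa_n}\right)^2.\]
\end{theorem}

\begin{proof}
The radius $R$ of $C$ is at most $\pi/2$. Hence $C|S_F=C\cap S_F$ for every $F$, and $(\Phi_k(C,e)/\kappa_k)^{n/k}=T_k(R)^n$. By Proposition \ref{shadows} and Theorem \ref{euclid} (a),
\[\left(\frac{\Phi_k(K,e)}{\kappa_k}\right)^{\frac nk}\geq\left(\int\left(\frac{\vol_k(L_k(K)|F)}{\kappa_k}\right)^{-n}dF\right)^{-1/k}\geq\frac{\vol_n(L_k(K))}{\kappa_n}.\]
Proposition \ref{volume} finishes the proof.
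\end{proof}

Two convex bodies whose symmetric difference has measure zero coincide. So Theorem \ref{stable} also gives the equality case of Theorem \ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm2}]
The functional $W_\varphi$ is rotation invariant. For proper $K$, the inequality and its equality case therefore follow from Lemma \ref{ghs} and Corollary \ref{compare}.

If $K$ is not proper, then $\rad K$ contains a line, and so $\sigma(K^*)=0$. By \eqref{width} and \eqref{flags}, $w(K,S)=\pi$ for almost all $S$. Thus $W_\varphi(K)=\varphi(\pi)\leq W_\varphi(C)$. Equality forces $\sigma(C^*)=0$. Then $C$ is a hemisphere, and so is $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $\Gamma_s$ commutes with rotations, we may center $C$ at $e=c_s(K)$. The convex body $g_e(\Gamma_sK)$ is origin-symmetric, and $\Gamma_sC$ is a proper cap centered at $e$. By Proposition \ref{gammavolume} and Corollary \ref{compare}, $W_\varphi(\Gamma_sK)\leq W_\varphi(\Gamma_sC)$, with strict inequality unless $K=C$. The choice $\varphi(w)=\pi-w$ gives the inequality for polar volumes.
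\end{proof}

We close with three remarks and a problem. The first remark concerns flat limits. Let $L\subseteq\R^n_e$ be a convex body with $0\in\Int L$, and let $K_\varepsilon=g_e^{-1}(\varepsilon L)$. Since $g_e(K_\varepsilon|S_F)=\varepsilon L|F$, formula \eqref{jac} shows that, as $\varepsilon\to0$,
\[\varepsilon^{-n}\sigma(K_\varepsilon)\to\vol_n(L),\qquad\varepsilon^{-k}\sigma_k(K_\varepsilon|S_F)\to\vol_k(L|F),\]
uniformly in $F$. So Theorem \ref{thm1} turns into Theorem \ref{euclid} (a). The latter fails for means of any order below $-n$ (see \cite{MY}), and hence so does Theorem \ref{thm1}. Similarly, if a great circle $S$ has distance $d<\pi/2$ from $e$ and meets $\Sp_e$ in $\pm u$, then $\varepsilon^{-1}w(K_\varepsilon,S)\to\vol_1(L|\R u)/\cos d$. An inscribed cap gives a uniform positive lower bound for these quotients. By dominated convergence, $\varepsilon^nW_{\varphi_n}(K_\varepsilon)$ tends to a fixed positive multiple of $\int\vol_1(L|\R u)^{-n}du$.

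Second, Propositions \ref{shadows} and \ref{volume} compare projections one at a time, so they transfer other Euclidean inequalities as well. For example, for $e\in K$ the set
\[\{x\in\R^n_e:x\cdot u\leq\sigma_{n-1}(K|\Sp_u)\text{ for all }u\in\Sp_e\}\]
contains the projection body of $L_{n-1}(K)$, and the two coincide for caps about $e$. Petty conjectured that ellipsoids minimize the volume of the projection body among bodies of given volume, and a proof for $n\geq4$ is given in the preprint \cite{OpenAI}. In each dimension in which the conjecture holds, the cap about $e$ is therefore the unique minimizer of the volume of this set, for fixed $\sigma(K)$.

Third, Theorem \ref{thm1} has no hyperbolic counterpart. In the projective ball model, projections onto planes through the origin are the Euclidean ones. Take the convex hull of two hyperbolic balls of radius $R$ whose centers tend to opposite ends of a diameter. These bodies converge to the diameter. For almost every $k$-plane through the origin, the hyperbolic volume of the projection tends to a finite limit that does not depend on $R$. By Fatou's lemma, the upper limit of $\Phi_k$ is bounded independently of $R$. For the ball of equal volume, however, $\Phi_k$ is at least the volume of a $k$-dimensional ball of radius $R$.

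Finally, we have not been able to remove the base point for projections of higher dimension.

\medskip
\noindent{\bf Open Problem.} Let $2\leq k\leq n-1$. Is there a convex decreasing function $\varphi$, with $t^n\varphi(t)\to1$ as $t\to0$, such that caps maximize the mean of $\varphi(\sigma_k(K|S))$ over all $k$-spheres $S$ among convex bodies of given volume?

\end{document}
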